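\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Quark and Neutrino Mixing from One Phase in an Eleven Parameter SO(10) SUSY GUT with U(2)$\times$U(1)$^n$ Family Symmetry}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bla\v zek, Raby and Tobe described fermion masses and neutrino oscillations in an SO(10) SUSY GUT with U(2)$\times$U(1)$^n$ family symmetry. Their mass matrices contain 17 real parameters, as do those of the Pati--Salam model later developed from their theory. We construct a renormalizable SO(10) model with the same family symmetry whose mass matrices contain 11 real parameters, only one of them a phase. We diagonalize these matrices in closed form. Four of the 19 fermion observables fix the two overall Yukawa couplings and two SUSY threshold corrections. The other 15, including the neutrino parameters after the second JUNO data release, are reproduced by nine parameters with $\chi^2=9.1$ and no pull above $1.7\sigma$. The CKM phase determines the size and the sign of leptonic CP violation. The solution has normal ordering with $m_1=0$, $\delta\simeq231^\circ$, $\sin^2\theta_{23}\simeq0.53$ and $m_{\beta\beta}\simeq1.4$ meV. The model also obeys an exact lower bound on $\theta_{13}$, which reactor experiments can test.
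\end{abstract}

\section{Introduction}

Unified theories of flavor now face percent level tests in both the quark and the neutrino sector. Global fits including JUNO determine both neutrino mass splittings to 1\% or better and favor normal ordering at almost $4\sigma$~\cite{bari,valencia}. The ratio $m_d/m_s$ is known to about 1\%~\cite{ahs}.

Bla\v zek, Raby and Tobe [BRT]~\cite{brt}, building on ref.~\cite{bhrr}, studied a supersymmetric [SUSY] SO(10) grand unified theory [GUT] with U(2)$\times$U(1)$^n$ family symmetry. With general flavon vacuum expectation values [vevs] they obtained large solar and atmospheric mixing. Their mass matrices depend on 17 real parameters, counting $\tan\beta$. Their large angle solution has $|U_{e3}|=0.049$, a third of the value since measured. Derm\'\i\v sek and Raby~\cite{dr} reduced the count to 15 with a $D_3$ symmetry, but later fits of that model had pulls of $3\sigma$ or more in $\sin2\beta$, $m_u$ and $m_d$. Poh, Raby and Wang [PRW]~\cite{prw} improved the fit by returning to 17 parameters and replacing SO(10) with the Pati--Salam group.

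Other economical SO(10) models predate the present data. The lopsided models of refs.~\cite{ab,jlm} use ten parameters for the charged fermions alone. The SO(10)$\times$U(2) model of ref.~\cite{cm} has eleven in all. Its down quark and charged lepton matrices have the Georgi--Jarlskog form~\cite{gj}, which gives $(m_\mu/m_e)(m_d/m_s)\approx9$. The measured value is $10.58\pm0.11$~\cite{ahs}.

In this paper we give an SO(10) model, with the three flavons of BRT, that agrees with the present data. It has eight parameters for the charged fermions and three for the neutrinos. We know of no published SO(10) model that fits these data with so few. The cost is a larger Higgs sector and the loss of top--bottom Yukawa unification.

Several ingredients are borrowed. The 2--3 entries of our down quark and charged lepton matrices are those of Albright, Babu and Barr~\cite{abb}, with a much smaller lopsided term. The 1--2 entries are those of Babu, Pati and Wilczek~\cite{bpw}. An asymmetric 2--3 block is known to correct $|V_{ub}/V_{cb}|$~\cite{asym,bb}, and in U(2) models it has been linked to lepton mixing~\cite{lz}. The zeros of our neutrino matrix are those of BRT at $\kappa_1=0$. The new step is to put the only phase in the up-type Higgs coupling of the third family. One complex number then fixes the up quark matrix, up to its scale, in terms of the down quark matrix. The same phase enters the neutrino matrix.

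Section 2 contains the model and the charged fermion results. In section 3 we derive and diagonalize the neutrino mass matrix. In section 4 we compare it with oscillation data. Section 5 discusses the result and its limits. The appendix gives the renormalization group [RG] factors.

\section{An SO(10)$\times$U(2)$\times$U(1)$^n$ model with one phase}

The families are $16_a$ ($a=1,2$), a U(2) doublet, and $16_3$. The flavons $\phi^a$, $S^{ab}=S^{ba}$ and $A^{ab}=-A^{ba}$ are SO(10) singlets. The Higgs fields are $10$, $10'$, $45$, two spinors $C,C'$ and two conjugate spinors $\bar C,\bar C'$. The spinors play the same roles as in ref.~\cite{barrraby}.

The heavy Froggatt--Nielsen states~\cite{fn} are spinors $\chi,\chi_a,\chi^a$ and vectors $T,T_a,T^a$, each with a barred partner. With dimensionless couplings left implicit, the charged fermion superpotential is
\begin{align}
W_{ch}={}&16_3\,10\,16_3+16_a\,10'\,\chi^a+16_a\,C\,T^a\nonumber\\
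&+\bar\chi_a(M_1\chi^a+\phi^a\chi+A^{ab}\chi_b)+\bar T_a(M_4T^a+\phi^aT+S^{ab}T_b)\nonumber\\
&+\bar\chi^a(M_2\chi_a+45\,16_a)+\bar\chi(M_3\chi+45\,16_3)\nonumber\\
&+\bar T^a(M_5T_a+C'\,16_a)+\bar T(M_6T+C'\,16_3).\label{Wch}
\end{align}
The neutrino sector adds SO(10) singlets $P^a,N^a,N_a,N_3,R,\bar R$, with
\begin{align}
W_\nu={}&\bar C(P^a16_a+N_3\,16_3)+N^a(\bar C'16_a+M_7N_a)+\tfrac12S^{ab}N_aN_b\nonumber\\
&+R(\phi^aN_a+M_8\bar R)+\bar R(M_9N_3+\tfrac12M_{10}\bar R).\label{Wnu}
\end{align}
As in BRT, the $M_i$ are vevs of singlets. The families, the Froggatt--Nielsen states and the six neutrino sector fields are odd under matter parity. We call them matter fields.

The U(1) symmetries of $W_{ch}+W_\nu$ forbid every other renormalizable term containing matter fields. To check this, take as independent the charges of the six matter fields $16_3$, $16_a$, $\bar\chi_a$, $\bar T_a$, $N_a$, $\bar R$ and of the eight fields $10'$, $45$, $C$, $C'$, $\bar C$, $\bar C'$, $\phi$, $A$. Writing $[X]$ for the charge of $X$, we have
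\[
[10]=-2[16_3],\qquad[S]=-2[N_a],\qquad[T_a]=2[N_a]-[\bar T_a].
\]
Each remaining matter field has charge $-[X]-[H]$, where $X$ is the one of the six and $H$ the one of the eight to which it couples. The ten mass terms fix the $[M_i]$. Now compare coefficients of the fourteen independent charges. No pair of matter fields is neutral, and a pair is neutralized by a Higgs field, a flavon or an $M_i$ only in the terms displayed.

We make three assumptions about the vacuum.
\begin{enumerate}
\item The $45$ has a vev along $B-L$. The fields $C,\bar C$ have SU(5) singlet vevs, while $C',\bar C'$ have no large vev. The nonzero flavon vevs are $\phi^2$, $A^{12}$ and $S^{12}$.
\item The light doublet $H_u$ lies in $10$, $10'$ and $\bar C'$. The light doublet $H_d$ lies in $10$, $10'$ and $C'$.
\item All couplings, vevs and doublet fractions in eqns.~(\ref{Wch}) and (\ref{Wnu}) are real, except the fraction of $H_u$ in the $10$, which has phase $\Phi$.\footnote{Up-type and down-type doublets mix through different couplings, of the forms $10\,16\,16$ and $10\,\overline{16}\,\overline{16}$. A complex singlet vev in the doublet mass matrix can therefore affect one type only. Like BRT, we do not construct the symmetry breaking potential.}
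\end{enumerate}

The barred Froggatt--Nielsen fields occur linearly, so they act as Lagrange multipliers. Solving their constraints for $\chi^a$ and $T^a$ gives
\begin{align}
W_{eff}={}&16_3\,10\,16_3+16_a\,10'\left(\frac{\phi^a\,45\,16_3}{M_1M_3}+\frac{A^{ab}\,45\,16_b}{M_1M_2}\right)\nonumber\\
&+(16_aC)_{10}\cdot\left(\frac{\phi^a(16_3C')_{10}}{M_4M_6}+\frac{S^{ab}(16_bC')_{10}}{M_4M_5}\right).
\end{align}
A doublet $f$ and its singlet partner $\bar f$ have opposite $B-L$. Hence $16_i\,10'\,45\,16_j$ gives $(B-L)_f\,(f_j\bar f_i-f_i\bar f_j)$. This is antisymmetric, and the lepton coupling is $-3$ times the quark coupling. In SU(5) language, $(16_iC)_{10}\cdot(16_jC')_{10}$ gives only $\bar5_i\,10_j\,H_d$. It contributes equally to $(Y_d)_{ji}$ and $(Y_e)_{ij}$.

With doublets labelling the rows, the Yukawa matrices at the GUT scale $M_G$ are therefore
\begin{align}
Y_u&=\lambda_u\begin{pmatrix}0&-r\epsilon'&0\\ r\epsilon'&0&-r\epsilon\\0&r\epsilon&1\end{pmatrix},&
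Y_d&=\lambda_d\begin{pmatrix}0&\eta-\epsilon'&0\\ \eta+\epsilon'&0&-\epsilon\\0&\sigma+\epsilon&1\end{pmatrix},\nonumber\\
Y_\nu&=\lambda_u\begin{pmatrix}0&3r\epsilon'&0\\ -3r\epsilon'&0&3r\epsilon\\0&-3r\epsilon&1\end{pmatrix},&
Y_e&=\lambda_d\begin{pmatrix}0&\eta+3\epsilon'&0\\ \eta-3\epsilon'&0&\sigma+3\epsilon\\0&-3\epsilon&1\end{pmatrix}.\label{Y}
\end{align}
Here $\epsilon,\epsilon',\sigma,\eta,\lambda_d$ are real. If $h_{u,d}$ and $h'_{u,d}$ are the fractions of $H_{u,d}$ in $10$ and $10'$, then
\begin{equation}
\lambda_u=|\lambda_u|e^{i\Phi},\qquad r=\frac{h'_u/h_u}{h'_d/h_d}=\rho\,e^{-i\Phi}.\label{r}
\end{equation}
The charged fermion mass matrices thus depend on eight numbers: $|\lambda_u|\sin\beta$, $\lambda_d\cos\beta$, $\epsilon$, $\epsilon'$, $\sigma$, $\eta$, $\rho$ and $\Phi$. As in refs.~\cite{brt,dr,prw}, we neglect corrections to the kinetic terms, which are quadratic in the light--heavy mixing angles.

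\subsection{Exact Diagonalization}

Apart from its overall factor, each matrix in eqn.~(\ref{Y}) has the nearest neighbor form
\begin{equation}
Y=\begin{pmatrix}0&x_1&0\\x_2&0&x_3\\0&x_4&1\end{pmatrix},\quad
YY^\dagger=\begin{pmatrix}|x_1|^2&0&x_1x_4^*\\0&|x_2|^2+|x_3|^2&x_3\\x_1^*x_4&x_3^*&1+|x_4|^2\end{pmatrix}.
\end{equation}
Its diagonalization is standard (see, e.g., ref.~\cite{bb}). The squared singular values $y_k^2$ are the roots of $t^3-I_1t^2+I_2t-I_3$, where
\begin{align}
I_1&=1+|x_1|^2+|x_2|^2+|x_3|^2+|x_4|^2,\qquad I_3=|x_1x_2|^2,\nonumber\\
I_2&=|x_1|^2+|x_2|^2+|x_3x_4|^2+|x_1x_3|^2+|x_2x_4|^2+|x_1x_2|^2.\label{cubic}
\end{align}
The first two rows of $YY^\dagger v_k=y_k^2v_k$ give the eigenvectors
\begin{equation}
v_k\propto\left(\frac{x_1x_4^*}{y_k^2-|x_1|^2},\ \frac{x_3}{y_k^2-|x_2|^2-|x_3|^2},\ 1\right).\label{vec}
\end{equation}
The left-handed mass eigenstates are $v_k^Tf$.

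For $d$ and $e$ the normalized $v_k$ are the rows of real orthogonal matrices $O_d$ and $O_e$. For $u$ the product $x_1x_4^*$ is real, so only the second component carries a phase, namely $e^{-i\Phi}$. Removing it defines a real matrix $O_u$. The CKM matrix is then
\begin{equation}
V=O_u\ {\rm diag}(1,e^{-i\Phi},1)\ O_d^T.\label{V}
\end{equation}
For quarks and for leptons, the phase of the standard parametrization follows from
\begin{equation}
\delta=\arg\left[V_{12}V_{23}V_{13}^*V_{22}^*+\frac{|V_{12}V_{23}V_{13}|^2}{1-|V_{13}|^2}\right].\label{delta}
\end{equation}
The bracket is rephasing invariant and equals $s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2e^{i\delta}$ in that parametrization.

\subsection{Results for Quarks and Charged Leptons}

Consider the point
\begin{equation}
(\epsilon,\ \sigma,\ \eta,\ \epsilon',\ \rho,\ \Phi)=(0.042,\ 0.51,\ 0.0051,\ 0.0001,\ 1.27,\ 56^\circ).\label{point}
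\end{equation}
We chose it by hand and performed no numerical minimization, so the $\chi^2$ we quote is an upper bound on the minimum. Eqn.~(\ref{cubic}) gives, in units of $|\lambda_u|$ or $\lambda_d$,
\begin{align}
(y_u,y_c,y_t)&=(5.658\cdot10^{-6},\ 0.0028428,\ 1.00284),\nonumber\\
(y_d,y_s,y_b)&=(1.0647\cdot10^{-3},\ 0.021368,\ 1.14283),\\
(y_e,y_\mu,y_\tau)&=(3.2185\cdot10^{-4},\ 0.067683,\ 1.18989).\nonumber
\end{align}
Eqn.~(\ref{vec}) gives
\begin{align}
O_u&=\begin{pmatrix}0.99901&0.04450&0.00237\\-0.04457&0.99760&0.05306\\-0.00001&-0.05311&0.99859\end{pmatrix},\nonumber\\
O_d&=\begin{pmatrix}0.97999&-0.19885&-0.00847\\0.19902&0.97950&0.03112\\0.00211&-0.03219&0.99948\end{pmatrix},\label{O}\\
O_e&=\begin{pmatrix}0.99685&-0.06693&0.04257\\0.07932&0.84387&-0.53065\\-0.00041&0.53236&0.84652\end{pmatrix}.\nonumber
\end{align}
Eqn.~(\ref{V}) then gives
\begin{align}
V_{us}&=0.22327-0.03614\,i,&V_{ub}&=0.00368+0.00119\,i,\nonumber\\
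V_{cs}&=0.5392-0.8101\,i,&V_{cb}&=0.03498+0.02662\,i.
\end{align}

We take $\tan\beta=30$ and superpartner masses $M_S=3$ TeV. The $\tan\beta$ enhanced threshold corrections multiply $m_{d,s}$ by $1+\Delta_s$, $m_b$ by $1+\Delta_b$, and the charged lepton masses by $1+\Delta_\ell$. They multiply $V_{cb}$ and $V_{ub}$ by $(1+\Delta_s)/(1+\Delta_b)$~\cite{thr,ahs}. These factors cancel in the nine quantities of table~\ref{t:ch}.

The data in that table are the 2024 set of ref.~\cite{ahs}, evolved to $M_G$ in the appendix. To allow for running and threshold effects, we enlarge the errors to 5\% for $y_c/y_t$, to 2\% for $y_\mu/y_\tau$ and $|V_{cb}|y_b/y_s$, and to 0.5\% for $y_e/y_\mu$. The other five errors are experimental.

\begin{table}[ht]
\caption{{\bf Charged fermion mass ratios and mixing at $M_G$.} Parameters as in eqn.~(\ref{point}).}\label{t:ch}
\[
\begin{array}{|l|c|c|r|}\hline
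{\rm Observable}&{\rm Data\ (error)}&{\rm Theory}&{\rm Pull}\\\hline
y_u/y_c\cdot10^3&1.98\ (0.05)&1.990&+0.2\\
y_c/y_t\cdot10^3&2.76\ (0.14)&2.835&+0.5\\
y_d/y_s&0.05024\ (0.00056)&0.04983&-0.7\\
y_e/y_\mu\cdot10^3&4.747\ (0.024)&4.755&+0.3\\
y_\mu/y_\tau&0.0564\ (0.0011)&0.0569&+0.4\\
|V_{cb}|\,y_b/y_s&2.33\ (0.05)&2.351&+0.4\\
|V_{us}|&0.2251\ (0.0008)&0.22617&+1.3\\
|V_{ub}/V_{cb}|&0.0882\ (0.0021)&0.0880&-0.1\\
\delta_{CKM}&65.3^\circ\ (1.3^\circ)&66.5^\circ&+1.0\\\hline
\multicolumn{3}{|l|}{{\rm TOTAL}\ \chi^2}&4.1\\\hline
\end{array}
\]
\end{table}

The unitarity triangle has $\sin2\beta=0.70$. The agreement for $y_d/y_s$ has a simple origin. Eqn.~(\ref{cubic}) implies $y_1y_2y_3=|x_1x_2|$ and $(y_2-y_1)y_3\simeq|x_3x_4|$, so that
\begin{equation}
\frac{y_\mu}{y_e}\frac{y_d}{y_s}\simeq9\left(\frac{\sigma+3\epsilon}{\sigma+\epsilon}\right)^2\frac{y_b}{y_\tau}\left(\frac{1-y_d/y_s}{1-y_e/y_\mu}\right)^2\simeq10.5 .
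\end{equation}
The value $\sigma\simeq0.5$ needed for $|V_{ub}/V_{cb}|$ thus also supplies the required correction to the Georgi--Jarlskog factor 9.

Four charged fermion observables remain. The masses $m_t$ and $m_\tau$ fix $|\lambda_u|\simeq0.51$ and $\lambda_d\simeq0.20$. The mass $m_b$ and $|V_{cb}|$ fix the threshold corrections (see the appendix):
\begin{equation}
\frac{1+\Delta_b}{1+\Delta_\ell}\simeq0.82,\qquad\frac{1+\Delta_b}{1+\Delta_s}\simeq1.13 .\label{thr}
\end{equation}
Corrections of this size are ordinary at $\tan\beta=30$. For nearly degenerate superpartners the gluino and higgsino loops give~\cite{thr}
\begin{equation}
\Delta_s\simeq\frac{\alpha_3\tan\beta}{3\pi}\frac{\mu}{M_S},\qquad
\Delta_b-\Delta_s\simeq\frac{y_t^2\tan\beta}{32\pi^2}\frac{\mu A_t}{M_S^2},
\end{equation}
with coefficients 0.25 and 0.06. Neglecting $\Delta_\ell$, we estimate that eqn.~(\ref{thr}) needs $\mu\approx-1.1M_S$ and $|A_t|\approx1.5M_S$.

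\section{The Neutrino Mass Matrix}

The light neutrino masses come from a double see-saw~\cite{mv}. In the sum of $W_\nu$ and $\nu Y_\nu\bar\nu H_u$, the fields $\bar\nu_i$, $N^a$ and $R$ occur linearly. The constraints from $\bar\nu_a$ determine $P^a$, which appears nowhere else. The other constraints give
\begin{equation}
N_a=-\frac{\bar hH_u}{M_7}\,\nu_a,\quad
\bar R=-\frac{\langle\phi^2\rangle}{M_8}N_2,\quad
N_3=-\frac{|\lambda_u|H_u}{\langle\bar C\rangle}\left(e^{i\Phi}\nu_3+3\rho\epsilon\,\nu_2\right).
\end{equation}
Here $\bar h$ is the real fraction of $H_u$ in $\bar C'$, and we used eqn.~(\ref{r}). What remains of the superpotential is
\begin{equation}
\langle S^{12}\rangle N_1N_2+M_9\bar RN_3+\tfrac12M_{10}\bar R^2 .
\end{equation}
Every term contains a factor $\nu_2$, and the only phase multiplies $\nu_3$. The mass term is therefore $m_0\,\nu_2(\kappa\nu_1+\nu_2+\zeta e^{i\Phi}\nu_3)$, or
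\begin{equation}
m_\nu=m_0\begin{pmatrix}0&\kappa&0\\ \kappa&2&\zeta e^{i\Phi}\\0&\zeta e^{i\Phi}&0\end{pmatrix},\label{mnu}
\end{equation}
with three new real parameters $m_0,\kappa,\zeta$.

We now pass to the charged lepton mass basis and run to low energy. At one loop each $\tau$ index is multiplied by $I_\tau=0.9861$ (see the appendix). The flavor independent factor is absorbed in $m_0$. We neglect running due to the singlet Yukawa couplings above the see-saw thresholds. The low energy matrix is
\begin{equation}
m_\nu=m_0(wz^T+zw^T),\quad
w=DO_e\begin{pmatrix}0\\1\\0\end{pmatrix},\quad
z=DO_e\begin{pmatrix}\kappa\\1\\ \zeta e^{i\Phi}\end{pmatrix},\label{wz}
\end{equation}
where $D={\rm diag}(1,1,I_\tau)$. The vector $w$ is fixed entirely by the charged fermions.

\subsection{Masses, Mixing Angles and a Bound on $\theta_{13}$}

Let $\hat w=w/|w|$. Let $\hat z$ be $z/|z|$ rephased so that $\omega\equiv\hat w^\dagger\hat z$ is real and positive. The vectors
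\begin{equation}
n_3=\frac{\hat z+\hat w}{\sqrt{2(1+\omega)}},\qquad n_2=\frac{\hat z-\hat w}{\sqrt{2(1-\omega)}}\label{n}
\end{equation}
are orthonormal, and
\[
\hat w\hat z^T+\hat z\hat w^T=(1+\omega)\,n_3n_3^T-(1-\omega)\,n_2n_2^T .
\]
Hence, up to Majorana phases,
\begin{equation}
m_1=0,\qquad m_{3,2}=m_0|w||z|(1\pm\omega),\qquad U_{\alpha i}=(n_i)_\alpha^*\quad(i=2,3).\label{masses}
\end{equation}

Eliminating $\hat z$ from eqn.~(\ref{n}) gives the sum rule
\begin{equation}
\sqrt{m_3}\;n_3-\sqrt{m_2}\;n_2=\sqrt{m_2+m_3}\;\hat w .
\end{equation}
The triangle inequality applied to its electron component yields
\begin{equation}
|U_{e3}|\ \ge\ \sqrt{\frac{m_2}{m_3}}\,|U_{e2}|-\sqrt{1+\frac{m_2}{m_3}}\;|\hat w_e| .\label{bound}
\end{equation}
This bound is exact, and it would hold even for complex $\kappa$ and $\zeta$. Approximate relations of this type are known from see-saw models with texture zeros~\cite{fgy,ir}. Here eqn.~(\ref{O}) fixes $|\hat w_e|=0.0672$, close to $\sqrt{m_e/m_\mu}$.

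The origin of $\theta_{23}$ and $\delta$ is clearest in the limit $m_e/m_\mu\to0$, $I_\tau\to1$. Then $O_e$ is a 2--3 rotation by an angle $\vartheta$ with $\tan\vartheta\simeq\sigma+3\epsilon$. Put $\tan^2\alpha=m_2/m_3$ and $(\hat\kappa,\hat\zeta)=(\kappa,\zeta)/\sqrt{\kappa^2+\zeta^2}$. Before the rotation, eqn.~(\ref{n}) reads
\[
n_3=(\hat\kappa\sin\alpha,\ \cos\alpha,\ \hat\zeta e^{i\Phi}\sin\alpha),\qquad
n_2=(\hat\kappa\cos\alpha,\ -\sin\alpha,\ \hat\zeta e^{i\Phi}\cos\alpha),
\]
so $|U_{e1}|=|\hat\zeta|$. Rotating and using eqn.~(\ref{delta}), we find in this limit
\begin{align}
|U_{\tau3}|&=|\cos\alpha\sin\vartheta+\hat\zeta e^{i\Phi}\sin\alpha\cos\vartheta|,\label{atm}\\
\sin2\theta_{23}\,\sin\delta&=-\,{\rm sign}(\zeta)\,\sin2\vartheta\,\sin\Phi .\label{cp}
\end{align}

At the point (\ref{point}), $\vartheta\simeq32^\circ$, and the measured sign of the CKM phase requires $\sin\Phi>0$. With the measured $m_2/m_3$ and $|U_{e1}|$, the choice $\zeta<0$ gives $\sin^2\theta_{23}\simeq0.8$, which is excluded. So $\zeta>0$, and {\em $\sin\delta$ is negative}.

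Eqn.~(\ref{atm}) also shows why the same zeros do not suffice in the BRT model. Its large angle fit has $\tan\vartheta\simeq0.13$, which would give $\sin^2\theta_{23}\gtrsim0.8$ for every phase.

\section{Neutrino oscillations [3 active, $m_1=0$]}

We return to the full formulae, keep the point (\ref{point}), and take
\begin{equation}
(m_0,\ \kappa,\ \zeta)=(0.0210\ {\rm eV},\ 0.535,\ 0.845).\label{nupoint}
\end{equation}
The nonzero entries of eqn.~(\ref{mnu}) are all of the same order. Eqn.~(\ref{wz}) gives
\begin{align*}
w&=(-0.06693,\ 0.84387,\ 0.52496),\\
z&=(0.4865+0.0298\,i,\ 0.6356-0.3717\,i,\ 0.9192+0.5848\,i).
\end{align*}
Thus $|w|=0.99608$, $|z|=1.40234$ and $\omega=0.70612$. Eqns.~(\ref{n}) and (\ref{masses}) give $m_2=8.621$ meV, $m_3=50.05$ meV and
\begin{align*}
n_2&=(0.5399+0.0317\,i,\ -0.5109-0.3405\,i,\ 0.1627+0.5515\,i),\\
n_3&=(0.1513+0.0132\,i,\ 0.7052-0.1413\,i,\ 0.6381+0.2289\,i).
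\end{align*}

Table~\ref{t:nu} compares the resulting parameters with the global fit of ref.~\cite{bari}. Each pull uses the error on the side where the theory lies, and correlations are ignored. All six values also lie within the $2\sigma$ ranges of the second recent global fit~\cite{valencia}.

\begin{table}[ht]
\caption{{\bf Neutrino oscillation parameters [normal ordering].} Parameters as in eqns.~(\ref{point}) and (\ref{nupoint}).}\label{t:nu}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|r|}\hline
{\rm Observable}&{\rm Data}&{\rm Theory}&{\rm Pull}\\\hline
\Delta m^2_{21}\ [10^{-5}\,{\rm eV}^2]&7.465^{+0.073}_{-0.079}&7.431&-0.4\\
\Delta m^2_{31}\ [10^{-3}\,{\rm eV}^2]&2.509^{+0.014}_{-0.013}&2.505&-0.3\\
\sin^2\theta_{12}&0.3047^{+0.0057}_{-0.0054}&0.2994&-1.0\\
\sin^2\theta_{13}&0.02218^{+0.00055}_{-0.00056}&0.02307&+1.6\\
\sin^2\theta_{23}&0.491^{+0.048}_{-0.021}&0.530&+0.8\\
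\delta/\pi&1.186^{+0.157}_{-0.134}&1.283&+0.6\\\hline
\multicolumn{3}{|l|}{{\rm TOTAL}\ \chi^2}&4.9\\\hline
\end{array}
\]
\end{table}

The two mass splittings and $\theta_{12}$ use up the three neutrino parameters. The angles $\theta_{13}$ and $\theta_{23}$ and the phase $\delta$ are then determined. For the quantities not yet well measured we obtain
\begin{align}
\delta&=231^\circ\pm3^\circ,&\sin^2\theta_{23}&=0.53\pm0.02,\nonumber\\
m_{\beta\beta}&=2m_0|w_ez_e|=1.4\ {\rm meV},&\textstyle\sum_im_i&=58.7\ {\rm meV}.
\end{align}
The two errors are estimates and not confidence intervals. They come from eqns.~(\ref{atm}) and (\ref{cp}) on varying $\Phi$ by $2^\circ$ and $\sigma$ by 0.025. These shifts move $\delta_{CKM}$ and $|V_{ub}/V_{cb}|$, respectively, by about one standard deviation.

The sharpest test is the bound (\ref{bound}), which our solution nearly saturates. At the central values of $\theta_{13}$ and of the mass splittings it requires
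\begin{equation}
\sin^2\theta_{12}\le0.292 .
\end{equation}
The central values of ref.~\cite{bari} violate the bound by $1.8\sigma$, with all errors combined. This accounts for most of the neutrino $\chi^2$. If they persist as the errors on $\theta_{12}$ and $\theta_{13}$ shrink, the solution will be excluded.

\section{Discussion}

Tables~\ref{t:ch} and \ref{t:nu} compare 15 observables with nine parameters. Summing the unrounded pulls gives $\chi^2=9.1$ for six degrees of freedom, or $p\simeq0.17$. With the two overall scales, the mass matrices contain 11 parameters. The corresponding count is 17 for BRT, 15 for ref.~\cite{dr} and 17 for PRW.

In our model $\tan\beta$ is a separate parameter, which enters these tables only through radiative corrections. If it and both threshold corrections are counted, there are 14 parameters for 19 observables. That leaves five relations, where PRW have two, and the full SO(10) symmetry is retained. Comparable counts have been reached in SU(5)~\cite{agms}, where the up quark, down quark and neutrino couplings are independent.

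The result has the following limits.
\begin{itemize}
\item The vevs and the doublet content are assumed. We have not built a potential for them or addressed doublet--triplet splitting.
\item PRW compute the threshold corrections from fitted soft terms and include flavor violating observables. We treat two corrections as free and only estimate that their sizes are attainable. We have not studied proton decay, lepton flavor violation or leptogenesis.
\item The running is done at one loop. The largest off-diagonal Yukawa coupling is about 0.13, so we expect the neglected kinetic corrections to be at the percent level for couplings of order one. They are not included in the errors.
\item The operators were chosen with the present data in view, and we have not shown that our solution is the only one. The independent tests are future measurements of $\delta$, $\theta_{23}$, $\theta_{12}$ and the absolute mass scale.
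\end{itemize}

Within these limits, a single phase accounts for CP violation in both sectors. The value $\delta\simeq231^\circ$ is about $50^\circ$ from CP conservation and $40^\circ$ from maximal violation. A long baseline measurement with an error near $10^\circ$ would distinguish it from both.

\section{Appendix}

\noindent{\bf Renormalization group factors}

\medskip
We use the following values at $M_Z$ from ref.~\cite{ahs}:
\begin{align*}
y_u&=7.04(15)\cdot10^{-6},&y_c&=3.56(6)\cdot10^{-3},&y_t&=0.967(4),\\
y_e&=2.7771\cdot10^{-6},&y_\mu&=5.8504\cdot10^{-4},&y_\tau&=9.9378\cdot10^{-3},\\
y_s&=3.06(4)\cdot10^{-4},&y_b&=1.630(9)\cdot10^{-2},&|V_{cb}|&=0.04193(41).
\end{align*}
The same reference gives $\arctan\sqrt{y_d/y_s}=0.2205(12)$ and the last three entries of table~\ref{t:ch}.

We keep only third family Yukawa couplings in the one loop equations~\cite{bbo}. Then $y_u/y_c$, $y_d/y_s$, $y_e/y_\mu$, $|V_{us}|$, $|V_{ub}/V_{cb}|$ and $\delta_{CKM}$ do not run, to leading order in the hierarchy. Define
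\[
\xi_f=\frac1{16\pi^2}\int_{M_S}^{M_G}y_f^2\,d\ln Q,\qquad M_G=2\cdot10^{16}\ {\rm GeV},
\]
and let $\xi_0$ be the same integral for the top quark from $M_Z$ to $M_S$. The remaining quantities obey
\begin{align}
(y_c/y_t)_G&=(y_c/y_t)_Z\;e^{-\frac32\xi_0-3\xi_t-\xi_b},\nonumber\\
(y_\mu/y_\tau)_G&=(y_\mu/y_\tau)_Z\;e^{-3\xi_\tau},\nonumber\\
(|V_{cb}|y_b/y_s)_G&=(|V_{cb}|y_b/y_s)_Z\;e^{2\xi_b},\label{rg}\\
|V_{cb}|_G&=|V_{cb}|_Z\;e^{\frac32\xi_0-\xi_t-\xi_b}\,\frac{1+\Delta_b}{1+\Delta_s}.\nonumber
\end{align}
The factor in the neutrino mass matrix is $I_\tau=e^{-\xi_\tau}$~\cite{kappa}.

Above $M_S$ the couplings satisfy
\begin{align*}
16\pi^2\,d\ln y_t/d\ln Q&=6y_t^2+y_b^2-\tfrac{16}3g_3^2-3g_2^2-\tfrac{13}{15}g_1^2,\\
16\pi^2\,d\ln y_b/d\ln Q&=6y_b^2+y_t^2+y_\tau^2-\tfrac{16}3g_3^2-3g_2^2-\tfrac7{15}g_1^2,\\
16\pi^2\,d\ln y_\tau/d\ln Q&=4y_\tau^2+3y_b^2-3g_2^2-\tfrac95g_1^2,
\end{align*}
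with $8\pi^2\,dg_i^{-2}/d\ln Q=(-\tfrac{33}5,-1,3)$. Standard Model running to 3 TeV gives $g_i^2\simeq(0.222,\,0.402,\,1.00)$, $y_t\simeq0.81$ and $y_b/y_\tau\simeq1.28$.

For $\tan\beta=30$ we start from $y_\tau=0.30$. We choose $y_b=0.47$ so that $y_\tau/y_b=1.04$ at $M_G$, as the point (\ref{point}) requires. The couplings vary slowly, and we integrate by hand in four steps, using the mean of the right-hand side over each step:
\[
\begin{array}{|c|ccccc|}\hline
\ln(Q/M_S)&0&7.38&14.76&22.15&29.53\\\hline
y_t&0.81&0.723&0.647&0.578&0.511\\
y_b&0.47&0.385&0.321&0.271&0.229\\
y_\tau&0.30&0.290&0.275&0.258&0.238\\\hline
\end{array}
\]
Simpson's rule gives $(\xi_t,\xi_b,\xi_\tau)=(0.081,\,0.021,\,0.014)$. Below $M_S$ the mean of $y_t^2$ is about 0.78, so $\xi_0=0.017$.

Eqn.~(\ref{rg}) now gives the three running entries of table~\ref{t:ch}. Independent 10\% errors in the $\xi$'s would change $y_c/y_t$ by 2.5\% and the other two by 0.4\%, within the errors assigned.

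For the thresholds, the ratio $y_b/y_\tau$ at $M_S$ gives $(1+\Delta_b)/(1+\Delta_\ell)=1.28/1.57=0.82$. The last line of eqn.~(\ref{rg}) gives $(1+\Delta_b)/(1+\Delta_s)=0.0440/0.0388=1.13$. These are the values in eqn.~(\ref{thr}), and together they imply $(1+\Delta_s)/(1+\Delta_\ell)=0.72$.

The two loop analysis of ref.~\cite{ahs} provides a check. For $M_S=3$ TeV it finds
\[
\frac{(1+\Delta_\ell)\,y_\mu}{(1+\Delta_s)\,y_s}=4.33\pm0.06\qquad{\rm at}\ M_G .
\]
With our $y_\mu/y_s=3.17$ this gives $(1+\Delta_s)/(1+\Delta_\ell)=0.73\pm0.01$, in agreement.

\end{document}
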